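\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{\partial}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\tp}{\tilde p}
\newcommand{\tr}{\tilde\rho}
\newcommand{\pb}[2]{\left\{#1,#2\right\}}

\begin{document}

\title{Splitting of the constraint algebra and the BFV charge\\
for Regge-Teitelboim formulation of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Regge-Teitelboim formulation of gravity, in which space-time is a surface in a flat
space and Einstein's constraints are added to the primary ones. Paston and Semenova found its
constraint algebra for a four-dimensional vacuum in ten dimensions. We obtain this algebra from a
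single formula for any dimension and codimension, with matter. We show that an algebraic
redefinition of one constraint splits it into a semidirect product of the exact Dirac algebra and
the ideal of isometric bendings. In ten dimensions the first factor is the algebra of the full
embedding theory, continued smoothly through the Einstein sector. We also find all higher structure
functions by giving the BFV charge in closed form. Finally, we prove that in ten dimensions no local
redefinition makes the ideal abelian.
\end{abstract}

\newpage

\section{Introduction}
In 1975 Regge and Teitelboim proposed to regard space-time as a surface in the flat space $R^{1,9}$
and to vary the Einstein-Hilbert action with respect to the embedding function \cite{regge}. The
resulting theory, which we call the full embedding theory, has more solutions than Einstein's
theory \cite{regge,deser}. The extra solutions are removed by imposing Einstein's constraints. As in
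\cite{ps10}, we call the system with these constraints the Regge-Teitelboim formulation of gravity.

Paston and Franke found the correct form of its eight constraints \cite{pf07}. Paston and Semenova
calculated all their Poisson brackets \cite{ps10}, and later did the same in the external time gauge
\cite{ps15}. The four constraints $\Psi^A$ that bend the spatial surface isometrically form an ideal,
and modulo this ideal one gets the algebra of the Arnowitt-Deser-Misner (ADM) formalism \cite{adm}.
However, the other four constraints do not close among themselves. Their brackets contain
complicated terms proportional to $\Psi^A$. The same terms occur in three different brackets, which
is left unexplained in \cite{ps10}.

The canonical formalism of the full embedding theory was developed separately. Karasik and Davidson
introduced an auxiliary field and showed that the four first-class constraints obey the Dirac algebra
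and have a BRST charge of rank one \cite{kd}. Their Hamiltonian contains an inverse matrix which
does not exist when Einstein's constraints hold, so they treated this sector only as a limit. The
algebra was also calculated with an implicitly defined constraint \cite{psfs}, and the theory was
rewritten as gravity with additional matter \cite{pz}. Both works exclude the Einstein sector as
well. The relation between the two canonical formalisms is stated as an open question in \cite{pz}.

In this paper we answer that question and determine the structure of the algebra of \cite{ps10}.
In Section~2 we derive the constraints for arbitrary dimensions. In Section~3 we obtain their
algebra. The extra terms turn out to be the curvature of a connection on the space of embeddings.

Sections~4 and~5 contain the main results. In Section~4 we show that the algebra splits: the
Hamiltonian constraint can be chosen so that it forms the exact Dirac algebra with the generators of
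spatial diffeomorphisms. In ten dimensions these four constraints are those of the full embedding
theory. In Section~5 we give the Batalin-Fradkin-Vilkovisky (BFV) charge \cite{fv,ht} of the
Regge-Teitelboim formulation, that is, its structure functions of all orders. In Section~6 we prove
that in ten dimensions the remaining curvature terms cannot be removed locally.

All our statements are classical and local. They concern functions of finitely many derivatives of
the fields, in an open set of their values where the genericity condition of Section~2 holds.

\section{Canonical formalism in arbitrary dimensions}
In this section we derive the constraints for a space-time of dimension $d+1$, $d\ge2$, in
$R^{1,D-1}$. We use the signature $(-,+,\dots,+)$, opposite to that of \cite{ps10}, and denote the
ambient scalar product by a dot. The sign $\int$ means $\int d^dx$, and all smearing functions have
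compact support. We put
\begin{equation}
s=\frac{d(d+1)}{2},\qquad D_0=d+s+1=\frac{(d+1)(d+2)}{2},
\end{equation}
so that $D_0=10$ for $d=3$.

A constant-time surface $y(x)$ has tangent vectors $e_i=\dd_iy$, a positive definite metric
$h_{ij}=e_i\cdot e_j$ and the second fundamental form $b_{ij}=\na_i\dd_jy$. As in \cite{ps10}, we
consider the generic case: \emph{the $s$ vectors $b_{ij}$ are linearly independent and the ambient
metric is nondegenerate on their span.} This span then contains unique vectors $\al^{ij}=\al^{ji}$
with
\begin{equation}
\al^{ij}\cdot b_{lm}=\tfrac12\left(\de^i_l\de^j_m+\de^i_m\de^j_l\right).
\end{equation}
Let $W$ be the orthogonal complement of all $e_i$ and $b_{ij}$. Its dimension is $D-d-s$. We choose an
orthonormal basis $w_I$ in it, locally, as a smooth function of the subspace $W$, so that the $w_I$
are spatial scalars. For $D=D_0$ there is a single vector $w$. We write $E_A=(e_i,w_I)$, and
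$E^A=(e^i,w^I)$ for the dual basis. Contractions of symmetric tensors are written without indices:
$kp=k_{ij}p^{ij}$, $\al k=\al^{ij}k_{ij}$.

We will need the ADM constraints as functions of a tensor density $p^{ij}$:
\begin{gather}
\cH^0(p)=pGp+U,\qquad \cH_i(p)=-2\na_jp^j_i+\cH_{{\rm m},i},\label{adm}\\
(Gp)_{ij}=\frac{1}{\sqrt h}\Bigl(p_{ij}-\frac{h_{ij}\,p^l_l}{d-1}\Bigr),\qquad
U=-\sqrt h\,(R-2\Lambda)+\cH_{\rm m}.\notag
\end{gather}
The terms $\cH_{\rm m}$ and $\cH_{{\rm m},i}$ describe bosonic matter $\varphi$ with momenta $\varpi$
and do not contain $p$. We use the sign convention of \cite{ps10}, in which the bracket of a momentum
with its coordinate is $+\de(x-x')$. Let $\pb{\ }{\ }_0$ be the bracket in which $(h,p)$ and
$(\varphi,\varpi)$ are canonical pairs. We use two standard facts \cite{adm,teit}. The constraints
$\cH_i$ generate Lie derivatives, and for $\cH^0_N=\int N\cH^0$
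\begin{equation}\label{dirac}
\pb{\cH^0_N}{\cH^0_M}_0=-\int\beta^i\cH_i,\qquad \beta^i=h^{ij}(N\dd_jM-M\dd_jN).
\end{equation}
We allow any matter for which these facts hold, for example minimally coupled scalar fields with an
arbitrary potential.

The velocity of the surface is $\dot y=Nn+N^ie_i$, where $n$ is a unit timelike normal. The extrinsic
curvature of the surface in space-time is $K_{ij}=-n\cdot b_{ij}$. The action of the full embedding
theory has the first-order form
\begin{gather}
S=\int dt\int\left(\pi\cdot\dot y+\varpi\dot\varphi-N\cS-N^i\Phi_i\right),\label{action}\\
\Phi_i=\pi\cdot e_i+\cH_{{\rm m},i},\qquad
\cS=\cH^0(\tp)+n\cdot\left(\pi+2\tp^{ij}b_{ij}\right),\label{S}
\end{gather}
where $n$ and $\tp^{ij}$ are auxiliary fields (a similar form is used in \cite{pz}). Indeed,
variation of $\pi$ gives $\dot y=Nn+N^ie_i$, and variation of $\tp$ gives
\begin{equation}\label{K}
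(G\tp)_{ij}=-n\cdot b_{ij}.
\end{equation}
After substitution we get the ADM Lagrangian $N(KG^{-1}K-U)$ and the remaining matter terms. By
(\ref{K}), $\tp$ is the ADM momentum of the induced geometry.

Introduce the vector $\tr=\pi+2\na_i(\tp^{ij}e_j)$. Its normal part is the normal part of
$\pi+2\tp^{ij}b_{ij}$, and we have the identities
\begin{equation}\label{rho}
\cS=\cH^0(\tp)+n\cdot\tr,\qquad \Phi_i=\cH_i(\tp)+e_i\cdot\tr .
\end{equation}
Variation of $n$ shows that the normal part of $\tr$ is proportional to $n$. Together with
$\cS=\Phi_i=0$ this gives $\tr=\cH^0(\tp)\,n-\cH_i(\tp)\,e^i$. Thus Einstein's constraints are
equivalent to $\tr=0$.

To express this condition in canonical variables, note that every $\pi$ has a unique decomposition
\begin{gather}
\pi=-2\na_i(p^{ij}e_j)+\Psi^AE_A,\label{dec}\\
p^{ij}=-\tfrac12\al^{ij}\cdot\pi,\qquad \Psi^i=\pi\cdot e^i+2\na_jp^{ij},\qquad \Psi^I=\pi\cdot w^I.
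\notag
\end{gather}
From now on $p$ denotes this function of $y$ and $\pi$. The condition $\tr=0$ means that $\tp=p$ and
$\Psi^A=0$. So the Regge-Teitelboim formulation is the system with the constraints
\begin{equation}\label{con}
\Phi_i=\cH_i(p)+h_{ij}\Psi^j,\qquad \cH^0=\cH^0(p),\qquad \Psi^A .
\end{equation}
For $d=3$, $D=10$ and no matter these are the eight constraints of \cite{pf07,ps10}, up to signs.

\section{Constraint algebra}
In this section we find the bracket of any two functionals of $h$, $p$, $\Psi$ and the matter
fields. The algebra of the constraints (\ref{con}) is a special case.

Let $X$ be a variation of $y$, which may itself depend on $y$. Let $\de_X$ be the corresponding
variation of any function of $y$, and put $\theta_A(X)=E_A\cdot X$. Since
$\de_Xh_{ij}=2\na_{(i}\theta_{j)}(X)-2b_{ij}\cdot X$, the quantities $\theta_A(X)$ and $\de_Xh$ can be
chosen freely and determine $X$:
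\begin{equation}\label{frame}
X=V_{\theta(X)}+Z_{\de_Xh},\qquad V_\xi=\xi_AE^A+\al^{ij}\na_i\xi_j,\qquad Z_k=-\tfrac12\al k .
\end{equation}
The variations $V_\xi$ are the isometric bendings. The variation $Z_k$ changes the metric by $k$; it
is Nash's solution of the linearized embedding problem \cite{nash}. Integration by parts in
(\ref{dec}) gives
\begin{equation}\label{mom}
\Psi_\xi\equiv\int\Psi^A\xi_A=\int\pi\cdot V_\xi,\qquad p_k\equiv\int kp=\int\pi\cdot Z_k .
\end{equation}

We define
\begin{equation}\label{T}
T_A(X,Y)=X\cdot\de_YE_A-Y\cdot\de_XE_A,\qquad \om(X,Y)=\int\Psi^A\,T_A(X,Y).
\end{equation}
Varying the relations $w_I\cdot e_i=w_I\cdot b_{ij}=0$, we find the explicit form of the variations
that enter here:
\begin{equation}\label{dE}
\de_Xe_i=\dd_iX,\qquad
\de_Xw_I=-e^i\,(w_I\cdot\dd_iX)-\al^{ij}\,(w_I\cdot\na_i\na_jX)+\dots
\end{equation}
The dots denote a rotation within $W$, fixed by the choice of the basis. It is absent for $D=D_0$.
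For the commutator $[X,Y]=\de_XY-\de_YX$ the Leibniz rule gives
\begin{equation}\label{comm}
\theta_A([X,Y])=T_A(X,Y)+\de_X\theta_A(Y)-\de_Y\theta_A(X).
\end{equation}

Now let each of $X$, $Y$ be of the form $V_\xi$ or $Z_k$, with field-independent $\xi$ and $k$. Then
the last two terms in (\ref{comm}) vanish, and $\de_{[X,Y]}h=0$. By (\ref{frame}) we have
$[X,Y]=V_{T(X,Y)}$, and therefore
\begin{equation}
\pb{\int\pi\cdot X}{\int\pi\cdot Y}=\int\pi\cdot[X,Y]=\om(X,Y).
\end{equation}
By (\ref{mom}) this gives all brackets among $p$ and $\Psi$. In addition $\pb{p_k}{h}=k$ and
$\pb{\Psi_\xi}{h}=0$. The chain rule now yields
\begin{equation}\label{master}
\pb{F}{F'}=\pb{F}{F'}_0+\om(X_F,X_{F'}),\qquad
X_F=\frac{\de F}{\de\pi}=V_{\de F/\de\Psi}+Z_{\de F/\de p},
\end{equation}
for any functionals $F$, $F'$ of $h$, $p$, $\Psi$ and the matter fields. In $\pb{\ }{\ }_0$ the
quantities $\Psi$ are held constant.

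The constraint $\Phi_\xi=\int\xi^i\Phi_i$ generates the Lie derivative $\cL_\xi$ of all canonical
variables, so
\begin{equation}\label{alg1}
\pb{\Phi_\xi}{\Phi_\zeta}=-\Phi_{[\xi,\zeta]},\qquad
\pb{\Phi_\xi}{\Psi_\zeta}=-\Psi_{\cL_\xi\zeta},\qquad
\pb{\Phi_\xi}{\cH^0_N}=-\cH^0_{\cL_\xi N}.
\end{equation}
The other brackets follow from (\ref{master}), (\ref{dirac}) and (\ref{con}). With $X_N=-N\al Gp$
they are
\begin{gather}
\pb{\Psi_\xi}{\Psi_\zeta}=\om(V_\xi,V_\zeta),\qquad \pb{\Psi_\xi}{\cH^0_N}=\om(V_\xi,X_N),\label{alg2}\\
\pb{\cH^0_N}{\cH^0_M}=\om(X_N,X_M)-\int\beta^i\left(\Phi_i-h_{ij}\Psi^j\right).\label{alg3}
\end{gather}
Thus the constraints are of the first class for all $d$ and $D$, and the $\Psi^A$ form an ideal.

For $d=3$, $D=10$, substitution of (\ref{dE}) in (\ref{T}) gives the antisymmetrized operator
$\overline\Psi_{ab}$ of \cite{ps10}, and we recover the algebra found there. The three brackets have
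the same structure because they are values of one two-form $\om$. The variations $Z_k$ define a
connection for the map $y\mapsto h$, and $T_A(Z_k,Z_{k'})$ is its curvature. Formula (\ref{master}) is
an analogue of the bracket for a particle in a Yang-Mills field \cite{stern}, with $\Psi^A$ in the
role of the charges.

\section{Splitting of the algebra}
In this section we remove all terms with $\Psi$ from (\ref{alg3}) by changing the Hamiltonian
constraint. We call the values of $y$ and $p$ \emph{regular} if there is a unit timelike normal $n_0$
such that
\begin{equation}\label{reg}
n_0\cdot b_{ij}=-(Gp)_{ij},\qquad n_0\notin{\rm span}\,\{b_{ij}\}.
\end{equation}
This requires $D\ge D_0$. If the span of the $b_{ij}$ is spacelike and $D\ge D_0$, then $W$ contains
a unit timelike vector $w$. In that case every $p$ is regular, since we can take
\begin{equation}\label{n0}
n_0=-\al Gp+w\sqrt{1+(\al Gp)^2}.
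\end{equation}

We will prove the following. \emph{Near any regular point of the surface $\Psi^A=0$ there is a
constraint $\cH^\bot=\cH^0+f_I\Psi^I$, where the $f_I$ are smooth functions of $e_i$, $b_{ij}$ and
$\pi$, such that}
\begin{gather}
\pb{\cH^\bot_N}{\cH^\bot_M}=-\Phi_\beta,\qquad \pb{\Phi_\xi}{\cH^\bot_N}=-\cH^\bot_{\cL_\xi N},
\label{split1}\\
\pb{\Psi_\xi}{\cH^\bot_N}=\om(V_\xi,Nn)+\int N\Psi^I\,\de_{V_\xi}(w_I\cdot n).\label{split2}
\end{gather}
Here $n=n(y,\tp)$ is the normal constructed below, and it is varied at fixed $\tp$. The equalities
hold off the constraint surface as well. The set $\Phi_i$, $\cH^\bot$, $\Psi^A$ is equivalent to
(\ref{con}). So the algebra is a semidirect product of the Dirac algebra and the ideal of bendings.

First we choose a family $\cN$ of unit timelike normals near $n_0$. The map
$\de n\mapsto\de n\cdot b_{ij}$, defined on normal vectors orthogonal to $n_0$, is onto the space of
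symmetric tensors. Otherwise a nonzero combination of the $b_{ij}$ would be proportional to $n_0$,
contrary to (\ref{reg}). For $D=D_0$ the two spaces have the same dimension $s$, and we include all
nearby normals in $\cN$.

For $D>D_0$ we select an $s$-dimensional subspace on which this map is an isomorphism. In the
Grassmannian of $(d+1)$-planes we fix a submanifold $\Gamma$ of codimension $D-D_0$ through the plane
of $e_i$ and $n_0$. We take it transversal to the set of planes containing the $e_i$, with the
intersection tangent to the selected subspace. For each nearby $e_i$, the family $\cN$ consists of
those $n$ for which the plane of $e_i$ and $n$ belongs to $\Gamma$.

In both cases $\cN$ has two properties. Equation (\ref{K}) has a unique smooth solution
$n=n(y,\tp)$ in $\cN$. Also, the condition $n\in\cN$ depends only on the plane spanned by $e_i$ and
$n$.

We define $\cH^\bot$ as the stationary value of the function $\cS$ in (\ref{S}) with respect to
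$\tp$ and $n\in\cN$. Stationarity in $\tp$ is equation (\ref{K}), so we may put $n=n(y,\tp)$. The
normal part of $\pi$ is $-2p^{ij}b_{ij}+\Psi^Iw_I$. With $q=\tp-p$ and $n_I=w_I\cdot n$ we get
\begin{equation}\label{Sq}
\cS=\cH^0-qGq+\Psi^I\,n_I(y,p+q).
\end{equation}
At $\Psi^I=0$ this function has the single stationary point $q=0$, with the nondegenerate Hessian
$-2G$. By the implicit function theorem, $\cH^\bot$ is defined and smooth for small $\Psi^I$. It
equals $\cH^0$ at $\Psi^I=0$, so it has the form $\cH^0+f_I\Psi^I$. For example, for $D=10$ and
timelike $w$, with $\Psi^4$ the coefficient of $w$ in (\ref{dec}),
\begin{equation}
\cH^\bot=\cH^0-\Psi^4\sqrt{1+(\al Gp)^2}+O\bigl((\Psi^4)^2\bigr).
\end{equation}
The construction is covariant under spatial diffeomorphisms, which proves the second formula in
(\ref{split1}).

To find the other brackets we put $Y_N=Nn$ and write
\begin{equation}\label{HN}
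\cH^\bot_N=\cH^0_N(\tp)+\int\pi\cdot Y_N-\int\tp\,\de_{Y_N}h,\qquad
\de_{Y_N}h_{ij}=2e_{(i}\cdot\dd_{j)}Y_N .
\end{equation}
By stationarity, we may differentiate this expression at fixed $\tp$, with any variation of $n$ that
keeps it in $\cN$. Hence $\de\cH^\bot_N/\de\pi=Y_N$, and the variation of $\cH^\bot_M$ under
$\de y=Y_N$ at fixed $\pi$ is
\begin{equation}\label{var}
\int\frac{\de\cH^0_M(\tp)}{\de h}\,\de_{Y_N}h+\int M\,\tr\cdot\de n
-2\int\tp^{ij}\,\dd_iY_M\cdot\dd_jY_N .
\end{equation}
The bracket $\pb{\cH^\bot_N}{\cH^\bot_M}$ is obtained by subtracting the same expression with $N$ and
$M$ interchanged and adding the bracket in the matter variables. We consider the three terms in turn.

By (\ref{K}), $\de_{Y_N}h=2NG\tp=\de\cH^0_N(\tp)/\de\tp$. So the first term and the matter bracket
together give (\ref{dirac}) at the point $\tp$, which is $-\int\beta^i\cH_i(\tp)$. The third term is
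symmetric in $N$ and $M$ and drops out.

In the second term $\de n$ is linear in $\de e_i=n\,\dd_iN+N\dd_in$. The part $N\dd_in$ gives a
contribution proportional to $NM$, which drops out. For the part $\de e_i=n\,\dd_iN$ we may take
$\de n=e^i\dd_iN$. This choice preserves $n\cdot e_i=0$, $n^2=-1$ and the plane of $e_i$ and $n$, so
$n$ stays in $\cN$. The second term therefore gives $-\int\beta^i\,e_i\cdot\tr$. By (\ref{rho}) the
total is $-\Phi_\beta$, and (\ref{split1}) is proved.

For (\ref{split2}) we take $n=n(y,\tp)$ at fixed $\tp$. Then the first and last terms of (\ref{HN})
depend on $y$ only through $h$, and they commute with $\Psi_\xi$. It follows that
$\pb{\Psi_\xi}{\cH^\bot_N}=\int\pi\cdot[V_\xi,Y_N]$. Since $\de_{V_\xi}(2NG\tp)=0$, this commutator
preserves $h$ and is a bending. Its components are given by (\ref{comm}) with $\theta_i(Y_N)=0$ and
$\theta_I(Y_N)=Nn_I$. This gives (\ref{split2}).

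The existence of a unit timelike normal satisfying the equation in (\ref{reg}) is also necessary.
Suppose that a constraint $\cH^0+f_I\Psi^I$ with local coefficients satisfies the first formula in
(\ref{split1}). Its flow $\de_N$ is tangent to the surface $\Psi^A=0$. On this surface $\de_Ny=Nv$,
where $v=-\al Gp+f_Iw^I$ is a normal with $v\cdot b_{ij}=-(Gp)_{ij}$. Varying $v\cdot e_i=0$ gives
$e_i\cdot\de_Nv=-v\cdot\dd_i(Nv)$, whence
\begin{equation}
e_i\cdot[\de_N,\de_M]\,y=v^2\,(N\dd_iM-M\dd_iN)=v^2\beta_i .
\end{equation}
By (\ref{split1}) the left-hand side is $-\beta_i$, so $v^2=-1$. For $D=D_0$ this fixes $f$ on the
surface $\Psi^A=0$ up to a sign. For $D=D_0-1$ it would mean $(\al Gp)^2=-1$, which does not hold on
any open set. Thus $D_0$ is the least dimension in which a splitting of this form exists.

We can now answer the question of \cite{pz}. For $D=D_0$ the normal in $\cN$ is unrestricted, exactly
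as in (\ref{action}). Eliminating the auxiliary fields $n$ and $\tp$ from that action gives
\begin{equation}
S=\int dt\int\left(\pi\cdot\dot y+\varpi\dot\varphi-N\cH^\bot-N^i\Phi_i\right).
\end{equation}
So $\cH^\bot$ and $\Phi_i$ are the constraints of the full embedding theory. Away from the Einstein
sector, (\ref{split1}) agrees with the algebra found in \cite{kd}. Formula (\ref{Sq}) shows that at
regular points the singularity in this sector is only apparent. The two formalisms share one phase
space, and the four-constraint algebra is a subalgebra of the eight-constraint one. The Einstein
sector is cut out by the equations $\Psi^A=0$, and by (\ref{alg1}) and (\ref{split2}) the flows of the
full theory are tangent to it. For $D=D_0$ the construction is Poincar\'e invariant, while for $D>D_0$
it depends on the choice of $\Gamma$.

\section{BFV charge}
The structure functions in (\ref{alg2}), (\ref{alg3}) depend on the fields. The brackets are then
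only the first level of the gauge structure, and all levels are contained in the BFV charge $\Om$
\cite{fv,ht}. This is an odd functional of ghost number one which starts with the constraints
multiplied by their ghosts and satisfies $\pb{\Om}{\Om}=0$. In this section we find it for the
constraints (\ref{con}). Regularity in the sense of Section~4 is not needed.

We introduce odd ghosts $\gamma^i$, $c$, $\eta_A$ for $\Phi_i$, $\cH^0$, $\Psi^A$, and their momenta
$\cP_i$, $\cP$, $B^A$. Derivatives with respect to odd variables are left derivatives. In multilinear
expressions the odd factors stand in the order of the arguments. In particular, $T_A$ is symmetric on
odd arguments, and $T_A(C,C)=2C\cdot\de_CE_A=-2\,\de_CE_A\cdot C$ for odd $C$.

The result is
\begin{equation}\label{Om}
\Om=\Om_\Phi+\Om_\Psi+\int c\left(\hat p\,\hat G\,\hat p+U\right)
+\int u^i\left(\cP_i-h_{ij}B^j\right),\qquad u^i=h^{ij}c\,\dd_jc,
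\end{equation}
where
\begin{gather}
\Om_\Phi=\int\left(\gamma^i\Phi_i+(\cL_\gamma\eta)_AB^A+(\gamma^i\dd_ic)\,\cP
+(\gamma^j\dd_j\gamma^i)\,\cP_i\right),\\
\Om_\Psi=\int\left(\eta_A\Psi^A-\tfrac12T_A(V_\eta,V_\eta)B^A\right).
\end{gather}
The local expression $\hat p$ is defined by the condition that for all odd $k$
\begin{equation}
\int k\hat p=\int\left(kp-T_A(Z_k,V_\eta)B^A\right).
\end{equation}
The matrix $\hat G$ is a deformation of the DeWitt metric by the ghosts:
\begin{equation}\label{Ghat}
\hat G=(G^{-1}+m)^{-1}=\sum_{r=0}^d(-Gm)^rG .
\end{equation}
Here the symmetric matrix $m$ is given by its quadratic form on symmetric tensors $\kappa$:
\begin{equation}\label{m}
\kappa m\kappa=\dd_ic\left[(\al\kappa)^2B^i
+2\,(\al\kappa\cdot\al^{ij})(\al\kappa\cdot\dd_jw_I)\,B^I\right].
\end{equation}
The sum in (\ref{Ghat}) terminates because each entry of $m$ is linear in the $d$ odd quantities
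$\dd_ic$.

To prove that $\pb{\Om}{\Om}=0$, we represent the two middle terms of (\ref{Om}) as a stationary
value. A formula of this type is used by Voronov to define nonlinear pullbacks \cite{vor}; we do not
need his results.

Let $C$ be an odd variation of $y$, and let $Q$ be the de Rham differential, $Qy=C$, $QC=0$. By
(\ref{frame}) we can use $\eta_A=\theta_A(C)$ and $k=\de_Ch$ as variables instead of $C$. Then
$C=V_\eta+Z_k$, $Q\eta_A=-\frac12T_A(C,C)$ and $Qk=Q^2h=0$. Since $Qk=0$, the differential remains
nilpotent when $k$ is regarded as an external odd parameter. Its generator
\begin{equation}
\Om_1[k]=\int\left(C\cdot\pi-\tfrac12T_A(C,C)B^A\right)
=\Om_\Psi+\int k\hat p-\frac12\int T_A(Z_k,Z_k)B^A
\end{equation}
therefore satisfies
\begin{equation}\label{Om1}
\pb{\Om_1[k]}{\Om_1[k]}=0,\qquad \pb{\Om_1[k]}{h}=k .
\end{equation}

Consider the functional
\begin{equation}
F=\Om_1[k]-\int k\tp+\int c\,\cH^0(\tp)
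\end{equation}
with auxiliary fields $k$ and $\tp$. It is stationary when
\begin{equation}\label{stat}
\tp=\frac{\de\Om_1}{\de k},\qquad k=2cG\tp .
\end{equation}
We look for a solution of the form $k=c\kappa$. Put $v=Z_\kappa$, so that $Z_k=cv$. The vector $v$ is
orthogonal to $e_i$ and to $W$, and $c^2=0$. Formula (\ref{dE}) then gives
\begin{gather}
T_i(cv,cv)=2c\,\dd_ic\;v^2,\notag\\
T_I(cv,cv)=-2c\,(v\cdot\al^{ij})\;w_I\cdot\na_i\na_j(cv)
=4c\,\dd_ic\,(v\cdot\al^{ij})(v\cdot\dd_jw_I).
\end{gather}
Comparing with (\ref{m}), we obtain for every $\kappa$
\begin{equation}\label{Omk}
\Om_1[c\kappa]=\Om_\Psi+\int c\left(\kappa\hat p-\tfrac14\kappa m\kappa\right).
\end{equation}
Define $\tp$ by the first equation in (\ref{stat}) at $k=c\kappa$. Differentiating (\ref{Omk}) with
respect to $\kappa$ gives $c\tp=c(\hat p-\frac12m\kappa)$. For $\kappa=2\hat G\hat p$ this becomes
$c\tp=\frac12cG^{-1}\kappa$, which is the second equation in (\ref{stat}). The value of $F$ at this
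stationary point is
\begin{equation}
\Om'=\Om_\Psi+\int c\left(\kappa\hat p-\tfrac14\kappa(G^{-1}+m)\kappa+U\right)
=\Om_\Psi+\int c\left(\hat p\,\hat G\,\hat p+U\right).
\end{equation}

Brackets with $\Om'$ can thus be calculated as brackets with $F$ at fixed $k$ and $\tp$. By
(\ref{Om1}), $\pb{\Om'}{\Om'}$ is $2\int k\,\de\cH^0_c(\tp)/\de h$ plus the bracket of $\cH^0_c$ with
itself in the matter variables. Since $k=\de\cH^0_c(\tp)/\de\tp$, this is the ADM bracket
(\ref{dirac}) with $N=M=c$:
\begin{equation}\label{b1}
\pb{\Om'}{\Om'}=-2\int u^i\cH_i(\tp)=-2\int\left(\tp\,\cL_uh+u^i\cH_{{\rm m},i}\right).
\end{equation}

It remains to take into account the other terms of
\[
\Om=\Om_\Phi+\Om'+\Om_2-\Om_3,\qquad \Om_2=\int u^i\cP_i,\qquad \Om_3=\int u_iB^i,
\]
where $u_i=c\,\dd_ic$. The functional $\Om_\Phi$ is the standard nilpotent charge for the Lie algebra
of vector fields. It commutes with $\Om'$ and $\Om_3$, since they are invariant under spatial
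diffeomorphisms and contain neither $\gamma^i$ nor $\cP_i$. The brackets among $\Om_2$ and $\Om_3$
vanish, since these functionals contain no conjugate pair. The bracket $\pb{\Om'}{\Om_2}$ arises only
from the variation $\de h=k=c\kappa$ in $u^i$, and it vanishes because $c^2=0$. The two remaining
brackets are
\begin{equation}\label{b2}
\pb{\Om_\Phi}{\Om_2}=\int\left(u^i\Phi_i+(\cL_u\eta)_AB^A\right),\qquad
\pb{\Om'}{\Om_3}=\int u_i\frac{\de\Om_1}{\de\eta_i}.
\end{equation}
In the first of them, the term $(\cL_\gamma u)^i\cP_i$ cancels against the variation of
$(\gamma^j\dd_j\gamma^i)\cP_i$, and the term with $\cP$ is absent because
$u^i\dd_ic=h^{ij}c\,\dd_jc\,\dd_ic=0$. From (\ref{stat}), (\ref{b1}) and (\ref{b2}) we get
\begin{gather}
\tfrac12\pb{\Om}{\Om}=\int\left(u^ie_i\cdot\pi+(\cL_u\eta)_AB^A\right)-\iota\,\Om_1,\label{b3}\\
\iota=\int\Bigl(u_i\frac{\de}{\de\eta_i}+(\cL_uh)\frac{\de}{\de k}\Bigr).\notag
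\end{gather}

By (\ref{frame}), $\iota C=u^ie_i$. Regard $u^i$ as a parameter. Then Cartan's formula
$\iota Q+Q\iota=\cL_u$ holds on $y$ and $C$, and hence on $\eta_A=E_A\cdot C$. We have
$Q\iota\eta_i=Q(h_{ij})u^j=k_{ij}u^j$ and $\iota\eta_I=0$. Since
$\iota\,\Om_1=\int(\iota C\cdot\pi+(\iota Q\eta_A)B^A)$, the right-hand side of (\ref{b3}) equals
$\int k_{ij}u^jB^i$. Both $k$ and $u$ contain the factor $c$, so this is zero. The nilpotency of
(\ref{Om}) is proved.

The charge is a polynomial of degree at most $d+2$ in the ghost momenta. At $\eta_A=B^I=0$ the matrix
$m$ is $\dd_ic\,B^i$ times the nondegenerate Gram matrix of the vectors $\al^{ij}$. The terms
$c\,p(-Gm)^rGp$ are therefore nonzero for all $r\le d$. In particular, the charge for the algebra of
\cite{ps10} contains structure functions of the second and third order. In this respect it resembles
the charge of a membrane \cite{henn} and differs from the rank-one charges of \cite{fv,kd}. The rank
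depends on the choice of generators, and we do not claim that it is minimal.

\section{Discussion about further simplification of the algebra}
In this section we discuss whether the curvature terms that remain after the splitting can also be
removed. For a finite-dimensional system, regular first-class constraints can always be made to
commute near a given point \cite{ht}. If this were possible here by a local transformation, one could
hope to reduce the theory to the ADM variables and decoupled gauge pairs.

By a local function we mean a smooth function of $x$ and of finitely many derivatives of the canonical
variables. No covariance is required. Let ${\cal D}$ denote a matrix of linear differential operators
of finite order with local coefficients. \emph{Suppose that the metric on $W$ is definite, which is
always the case for $D=D_0$. Then near any point of the surface $\Psi^A=0$ the following holds.}
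\begin{itemize}
\item[(a)] \emph{If the constraints ${\cal D}\Psi$ commute with each other for all smearing functions,
then ${\cal D}=0$ on this surface. In particular, no invertible local change of generators makes the
ideal abelian.}
\item[(b)] \emph{There is no choice of ${\cal D}$ for which the momenta $p^{ij}+({\cal D}\Psi)^{ij}$
commute with each other.}
\end{itemize}
The proof is an argument with highest derivatives, similar to the ruled manifold criterion of control
theory \cite{sluis,rouchon}.

We treat both cases together. Suppose that the generators commute, and let $\de_\xi$ be the flow of the
generator with a field-independent smearing function $\xi$. By (\ref{master}) the flows are tangent to
the surface $\Psi^A=0$, and we restrict them to it. In case (a) we have
$\de_\xi y=V_{{\cal D}^\dagger\xi}$ and $\de_\xi h=0$. In case (b) we have $\de_\xi h=\xi$. In both
cases $\de_\xi\de_\zeta h=0$.

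Assume that $\de_\xi y$ is not identically zero, and let $r$ be its order as a differential operator
acting on $\xi$. Take $\xi=\varepsilon\exp(\nu_ix^i)$ near the point under consideration. Then
$\de_\xi y=(\sigma+\sigma_1+\dots)\exp(\nu_ix^i)$, where $\sigma=\sigma(\nu,\varepsilon)$ has degree
$r$ in $\nu$, the next term $\sigma_1$ has degree $r-1$, and so on.

The terms of degree $r+1$ in $\de_\xi h_{ij}=2e_{(i}\cdot\dd_{j)}\de_\xi y$ give
$\nu_{(i}e_{j)}\cdot\sigma=0$, so $\sigma$ is a normal vector. Then
$e_i\cdot\dd_j\sigma=-b_{ij}\cdot\sigma$, and the terms of degree $r$ give
\begin{equation}\label{r1}
b_{ij}\cdot\sigma=\nu_{(i}\,e_{j)}\cdot\sigma_1 .
\end{equation}
The only exception is case (b) with $r=0$, where we get $b_{ij}\cdot\sigma=-\frac12\varepsilon_{ij}$
instead.

Next, $\de_\xi\de_\zeta y$ has order at most $r$ in $\zeta$. Since the flows commute, it also has order
at most $r$ in $\xi$. Take $\zeta=\varepsilon'\exp(\nu'_ix^i)$ in the identity
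\begin{equation}
0=\tfrac12\de_\xi\de_\zeta h_{ij}=e_{(i}\cdot\dd_{j)}\,\de_\xi\de_\zeta y
+\dd_{(i}\de_\xi y\cdot\dd_{j)}\de_\zeta y .
\end{equation}
Only the last term can have degree $r+1$ in both $\nu$ and $\nu'$. Hence
$\sigma(\nu,\varepsilon)\cdot\sigma(\nu',\varepsilon')=0$ for all values of the arguments. A totally
null subspace of Minkowski space is at most one-dimensional. So, at a point where the leading symbol
does not vanish, $\sigma=\ell\,\chi(\nu,\varepsilon)$ with a null normal vector $\ell\ne0$ and a
nonzero polynomial $\chi$.

This excludes the exceptional case, in which the values of $\sigma$ span a space of dimension
$s\ge3$. In the other cases (\ref{r1}) shows that the quadratic form $\ell\cdot b_{ij}$ vanishes on the
hyperplane annihilated by $\nu$ whenever $\chi(\nu,\varepsilon)\ne0$. For $d\ge2$ these hyperplanes
cover an open set of vectors, so $\ell\cdot b_{ij}=0$. Thus $\ell$ is a nonzero null vector in $W$,
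contrary to the assumption.

We conclude that $\de_\xi y=0$. In case (b) this contradicts $\de_\xi h=\xi$. In case (a) it gives
${\cal D}^\dagger\xi=\theta(\de_\xi y)=0$ for all $\xi$. Both statements are proved.

So in ten dimensions the curvature terms are of two kinds. Those in the bracket of two Hamiltonian
constraints come from the choice of generators, and at regular points they are removed by
(\ref{split1}). Those in the brackets of the bending generators and of the ADM momenta cannot be
removed by local means.

Two questions remain open. For $D>D_0$ the space $W$ may contain null vectors, and then our proof of
(a) and (b) does not apply. Also, (\ref{Om}) is a classical charge, and we have not studied whether its
nilpotency survives quantization.

\end{document}
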